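\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[Weak-type of Fourier integral operators]{A short proof of the weak-type $(1,1)$ of Fourier integral operators of order $-(n-1)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that Fourier integral operators on $\R^n$ of order $-(n-1)/2$ are of weak-type $(1,1)$. We give a short proof which treats degenerate and non-degenerate curvature together. It rests on an exact factorization through one-dimensional Fourier multipliers, and on a Gaussian deformation of the kernel that is controlled by a single divergence identity.
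\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 2$. We consider the local Fourier integral operators of \cite{stein,tao}. Such an operator, of order $m$, acts on Schwartz functions by
$$ Tf(x) := \int_{\R^n} e^{2\pi i \Phi(x,\xi)} a(x,\xi) \hat f(\xi)\, d\xi, \qquad \hat f(\xi) := \int_{\R^n} e^{-2\pi i y\cdot \xi} f(y)\, dy. $$
The amplitude $a$ vanishes for $x$ outside a compact set and satisfies
$$ |\partial_x^\alpha \partial_\xi^\beta a(x,\xi)| \leq C_{\alpha,\beta} (1+|\xi|)^{m-|\beta|} $$
for all $\alpha,\beta$. The phase $\Phi$ is real and homogeneous of degree one in $\xi$. Near the support\footnote{As usual, and as in \cite{tao}, this is meant conically: the conditions hold near the closure of the set $\{(x,\xi/|\xi|): a(x,\xi)\neq 0,\ \xi\neq 0\}$.} of $a$ it is smooth for $\xi \neq 0$, with
\begin{equation}\label{non-deg}
\det \Big( \frac{\partial^2 \Phi}{\partial x_i \partial \xi_j} \Big) \neq 0.
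\end{equation}

Seeger, Sogge and Stein \cite{sss} showed that $T$ is bounded on $L^1$ when $m < -(n-1)/2$, and from the Hardy space $H^1$ to $L^1$ when $m = -(n-1)/2$. At the latter order $L^1$ boundedness can fail, and the substitute is the following theorem.

\begin{theorem}[Tao \cite{tao}]\label{main}
Every Fourier integral operator $T$ of order $-(n-1)/2$ is of weak-type $(1,1)$. That is, $|\{ |Tf| > s \}| \leq C s^{-1} \|f\|_1$ for all $s>0$ and all Schwartz $f$.
\end{theorem}

The proof in \cite{tao} splits $T$ according to the size of the curvature of $\Phi$. Where the curvature is small, the kernel is estimated by a second dyadic decomposition into ellipsoids of varying shape. The remainder is written as $SA+E$, where $S$ is a pseudo-differential operator, $A$ is a damped averaging operator, and the error $E$ is estimated by stationary phase. Cardona and Ruzhansky \cite{cr} follow the same scheme for complex phases.

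We keep the idea of factorization, which \cite{tao} attributes to a suggestion of Stein. We do not need the splitting, the second dyadic decomposition, stationary phase asymptotics, or any composition calculus. The only theorem of harmonic analysis that we quote is the Mikhlin multiplier theorem on the line.

Here is an informal account of the argument. Put $d := n-1$ and $x = (z,t) \in \R^d \times \R$. Elementary reductions bring the kernel of $T$ to the form
$$ \int_{\R} e^{i\lambda t} m(\lambda) I(z,y,\lambda)\, d\lambda, \qquad I := \lambda^{d/2} \int_{\R^d} e^{i\lambda h(z,y,\omega)} b(\omega)\, d\omega, $$
where $m$ is a symbol of order zero supported in $\lambda \geq 2$, $b$ is a bump function, and $z \mapsto \nabla_\omega h$ is a diffeomorphism. The factor $m$ acts as a singular integral in $t$. So it is enough to show that for $\lambda \geq 2$ the function $I$ agrees with the Fourier transform in $t$ of a kernel which is integrable in $(z,t)$. Each dyadic range of $\lambda$ contributes $O(1)$ to the $L^1$ norm, and the difficulty is to avoid adding up these contributions. For this we use our freedom to choose the values at $\lambda<2$.

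Write $p := \nabla_\omega h$ and $H := \nabla^2_\omega h$, and consider the integrals
\begin{equation}\label{model}
\int e^{i\lambda h - \tau |p|^2/2} \det(\lambda \Id + i\tau H)^{1/2}\, b\, d\omega, \qquad \tau \geq 0.
\end{equation}
At $\tau = 0$ this is $I$. In the model case where $h$ is a non-degenerate quadratic in $\omega$ and $b=1$, a Gaussian integration shows that \eqref{model} does not depend on $\tau$. For very large $\tau$ the weight multiplying $e^{i\lambda h}$ is then nearly independent of $\lambda$, and is integrable in $z$ uniformly in $\tau$. Since $e^{i\lambda h}$ is the Fourier transform of a point mass, this is the kind of representation we want.

To allow $H$ to degenerate, we replace $\lambda$ by $\lambda + \tau^{3/4}$ inside the determinant. For large $\tau$ this matters only where $H$ has a small eigenvalue, and there the determinant is itself small compared with $\tau^d$. One integration by parts then shows, for every $h$, that moving $\tau$ costs only $O(2^{-k/8})$ in the range $\lambda \sim 2^k$.

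The family \eqref{model} is not new. It is the modified Filinov transformation of Makri and Miller \cite{mm} (see also \cite{filinov}), which is used in chemical physics for Monte Carlo evaluation of oscillatory integrals. Complex phases are also a known way of passing through caustics; see Laptev, Safarov and Vassiliev \cite{lsv}. What we add is the shift by $\tau^{3/4}$, the resulting $L^1$ estimate, and its use in Theorem \ref{main}.

\section{Notation and preliminary reductions}\label{notation-sec}

We write $X \lesssim Y$ or $X = O(Y)$ if $|X| \leq CY$. The constant may depend on $n$, $\Phi$, $a$ and the number of derivatives being taken, but never on the parameters $R$, $y$, $\nu$, $k$, $\tau$ below. We set $\langle v \rangle := (1+|v|^2)^{1/2}$. The dot product on $\mathbf{C}^d$ is bilinear.

Fix a smooth function $\chi$ on $\R$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $k \geq 1$ put $\eta_k(\lambda) := \chi(2^{-k}\lambda) - \chi(2^{1-k}\lambda)$ when $\lambda>0$, and $\eta_k(\lambda) := 0$ otherwise. Then $\eta_k$ is supported in $[2^{k-1},2^{k+1}]$, and $\eta_1 + \dots + \eta_N = 1$ on $[2,2^N]$.

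For $g \in C_c^\infty(\R)$ let
$$ \check g(t) := \frac{1}{2\pi} \int e^{i\lambda t} g(\lambda)\, d\lambda, \qquad \|g\|_W := \|\check g\|_{L^1(\R)}. $$
This norm is unchanged when $g$ is multiplied by $e^{i\lambda h}$ with $h \in \R$. If $g$ is supported in an interval of length $O(\ell)$, then
\begin{equation}\label{bump}
\|g\|_W \lesssim \sup |g| + \ell^2 \sup |g''|,
\end{equation}
because $|\check g(t)|$ is at most a constant times $\ell \langle \ell t\rangle^{-2}$ times the right side.

We use the Mikhlin theorem in the following form \cite[Theorem 6.2.7]{grafakos}: \emph{if $|m^{(j)}(\lambda)| \leq C_0 |\lambda|^{-j}$ for $j=0,1$, then the Fourier multiplier with symbol $m$ is of weak-type $(1,1)$ on $\R$, with constant $O(C_0)$.} By Fubini's theorem the same bound holds on $\R^n$ when the multiplier acts in the last variable.

We turn to the reductions. Truncating $a$ smoothly to a large ball in $\xi$ preserves the symbol bounds uniformly, and the truncated operators converge pointwise on Schwartz functions. By Fatou's lemma we may therefore assume that $a$ vanishes for large $\xi$, provided that our bounds do not depend on the truncation. Then $T$ has the kernel
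$$ K(x,y) = \int e^{2\pi i (\Phi(x,\xi) - y\cdot\xi)} a(x,\xi)\, d\xi. $$
As $x$ ranges over a compact set, any part of $K$ which is $O(1)$ gives an operator bounded on $L^1$, and can be discarded. In particular we can discard any fixed bounded range of frequencies.

After a finite partition of unity in $\xi/|\xi|$, and a rotation of $\xi$ and $y$, we may write $2\pi \xi = \rho (\omega,1)$ on the support of $a$. Here $\rho \geq 1$, and $(x,\omega)$ lies in a fixed compact set $\Gamma \subset \R^n \times \R^d$ near which $\Phi(x,\xi)$ is smooth and obeys \eqref{non-deg} at $\xi=(\omega,1)$. Since $d\xi = (2\pi)^{-n}\rho^d\, d\rho\, d\omega$ and $a$ has order $-d/2$, we get
$$ K(x,y) = \iint e^{i\rho \phi(x,y,\omega)} \rho^{d/2} a_1(x,\omega,\rho)\, d\rho\, d\omega, $$
where $\phi := \Phi(x,(\omega,1)) - y\cdot(\omega,1)$ and $|\partial_{x,\omega}^\alpha \partial_\rho^j a_1| \lesssim \rho^{-j}$. Near the compact set
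$$ \Sigma := \{ (x,y,\omega) : (x,\omega) \in \Gamma,\ y = \nabla_\xi \Phi(x,(\omega,1)) \} $$
the phase $\phi$ can be straightened.

\begin{lemma}\label{straight}
Let a point of $\Sigma$ be given. After a rotation of $x$, write $x=(z,t) \in \R^d \times \R$. There is an open cube $Q = Q_z \times Q_t \times Q_y \times Q_\omega$ centred at the given point such that, near $\overline Q$,
$$ \phi = q(x,y,\omega)\, \big(t + h(z,y,\omega)\big) $$
with $q>0$ and $h$ smooth and real. Moreover, for all $y \in Q_y$, $\omega \in Q_\omega$ and $\mu>0$,
\begin{equation}\label{volume}
\int_{Q_z} \langle \mu^{1/2} \nabla_\omega h(z,y,\omega) \rangle^{-n}\, dz \lesssim \mu^{-d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v := \nabla_\xi \Phi(x,(\omega,1)) - y$. Then $\nabla_\omega \phi = (v_1,\dots,v_d)$, and $\phi = (\omega,1)\cdot v$ by Euler's relation. So $(\nabla_\omega\phi,\phi)$ is the image of $v$ under an invertible matrix depending only on $\omega$. At the given point it therefore vanishes, and by \eqref{non-deg} its differential in $x$ is invertible. In particular we can rotate $x$ so that $\partial_t \phi>0$ there. The implicit function theorem describes the zero set of $\phi$ as a graph $t = -h(z,y,\omega)$, and Taylor's formula in $t$ gives the factorization.

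We have $\nabla_\omega \phi = q \nabla_\omega h + (t+h)\nabla_\omega q$. Hence at the given point $t+h=0$, $\nabla_\omega h = 0$, and
$$ d_x \phi = q\, d_x(t+h), \qquad d_x \partial_{\omega_j}\phi = q\, d_x \partial_{\omega_j} h + (\partial_{\omega_j} q)\, d_x(t+h). $$
The $n$ covectors on the left are independent, so the $d$ covectors $d_x \partial_{\omega_j} h$ are independent. As $h$ does not involve $t$, this says that $\partial_z \nabla_\omega h$ is invertible. If $Q$ is small, then for every $(y,\omega)$ the map $z \mapsto \nabla_\omega h$ is injective on $Q_z$, with Jacobian bounded away from zero. Changing variables gives \eqref{volume}, since $n>d$.
\end{proof}

Choose finitely many smooth functions $\beta(x,y,\omega)$, each supported in the concentric half $\frac12 Q$ of such a cube, whose sum is $1$ near $\Sigma$. On the support of $(1-\sum\beta)a$ we have $|\nabla_\xi \Phi - y| \gtrsim 1+|y|$, so $n$ integrations by parts in $\xi$ show that this part of $K$ is $O(1)$. It remains to treat the kernel obtained by inserting a single $\beta$, and we continue to use the names $K$ and $T$ for this piece. Substituting $\lambda = q\rho$ and discarding low frequencies once more, we arrive at
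\begin{equation}\label{normal}
K(x,y) = \iint e^{i\lambda (t+h(z,y,\omega))} \lambda^{d/2} a_2(x,y,\omega,\lambda)\, d\lambda\, d\omega,
\end{equation}
where $a_2 := (1-\chi(\lambda/2))\, \beta\, q^{-1-d/2} a_1(x,\omega,\lambda/q)$. This amplitude obeys
\begin{equation}\label{a2}
|\partial_{x,y,\omega}^\alpha \partial_\lambda^j a_2| \lesssim \lambda^{-j},
\end{equation}
and is supported in $\frac12 Q \times [2,R]$ for some $R = 2^N$, $N \geq 1$, depending on the truncation.

\section{Factorization of $T$}\label{factor-sec}

The main estimate is the following. It will be proved in Sections \ref{construct-sec} and \ref{bound-sec}.

\begin{proposition}\label{key}
Let $b \in C_c^\infty(Q_\omega)$ and $R=2^N$. There is a smooth function $G(z,y,\lambda)$ on $Q_z \times Q_y \times \R$, vanishing for $|\lambda| > 2R$, such that
\begin{equation}\label{agree}
G(z,y,\lambda) = \lambda^{d/2} \int e^{i\lambda h(z,y,\omega)} b(\omega)\, d\omega \qquad \text{for } 2 \leq \lambda \leq R,
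\end{equation}
and, uniformly in $R$ and $y \in Q_y$,
\begin{equation}\label{integrable}
\int_{Q_z} \| G(z,y,\cdot) \|_W\, dz \lesssim \|b\|_{C^{n+3}}.
\end{equation}
\end{proposition}

Let us first deduce Theorem \ref{main}, by the standard device of separating variables with a Fourier series. If $Q$ has side $\ell$, then on $Q$ we have
$$ a_2(x,y,\omega,\lambda) = \sum_{\nu} m_\nu(\lambda)\, e^{i(\nu_1 \cdot x + \nu_2 \cdot y + \nu_3\cdot \omega)}, \qquad \nu=(\nu_1,\nu_2,\nu_3) \in \tfrac{2\pi}{\ell} \Z^{3n-1}. $$
Each $m_\nu$ is supported in $[2,R]$, and \eqref{a2} gives $|m_\nu^{(j)}(\lambda)| \lesssim_L \langle\nu\rangle^{-L}\lambda^{-j}$ for every $L$. Let $S_\nu$ be the multiplier in the $t$ variable with symbol $m_\nu$. It is of weak-type $(1,1)$ with constant $O_L(\langle \nu\rangle^{-L})$.

Fix $\psi \in C_c^\infty(Q_\omega)$ equal to $1$ on $\frac12 Q_\omega$, and let $G_\nu$ be given by Proposition \ref{key} for $b = \psi(\omega) e^{i\nu_3\cdot\omega}$. Define
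$$ A_\nu f(z,t) := 1_{Q_z}(z) \int_{Q_y} \check G_\nu(z,y,t)\, e^{i\nu_2\cdot y} f(y)\, dy, $$
the inverse transform being taken in $\lambda$. By \eqref{integrable}, $\|A_\nu f\|_1 \lesssim \langle\nu\rangle^{n+3}\|f\|_1$. By \eqref{normal}, \eqref{agree} and the support of $m_\nu$, we have the exact identity
$$ Tf(x) = 2\pi\, 1_{Q_z\times Q_t}(x) \sum_\nu e^{i\nu_1\cdot x} S_\nu A_\nu f(x). $$
Taking $L$ large, $S_\nu A_\nu$ has weak-type constant $O(\langle\nu\rangle^{-6n})$. Since $\sum_\nu \langle\nu\rangle^{-3n}$ converges, there is a constant $c_0>0$ for which
$$ |\{|Tf|>s\}| \leq \sum_\nu \big|\{ |S_\nu A_\nu f| > c_0 \langle\nu\rangle^{-3n} s \}\big| \lesssim \sum_\nu \langle\nu\rangle^{-3n} \frac{\|f\|_1}{s} \lesssim \frac{\|f\|_1}{s}. $$
Theorem \ref{main} is thus reduced to Proposition \ref{key}.

\section{Construction of $G$}\label{construct-sec}

From now on $y$ is a parameter which we suppress, and $\nabla$, $\dv$ act in $\omega$. Let $p := \nabla h$ and $H := \nabla^2 h$. These are bounded with all their derivatives, uniformly in $z$ and $y$. For $\tau \geq 0$ and $\lambda > -\tau^{3/4}$, set
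$$ \kappa := \lambda + \tau^{3/4}, \qquad B := \kappa \Id + i\tau H, \qquad E := e^{i\lambda h - \tau |p|^2/2}. $$
Since $H$ is real and symmetric, $B$ is symmetric and normal, and its eigenvalues $\sigma_1,\dots,\sigma_d$ have real part $\kappa>0$. Using principal square roots, define
$$ D := \sigma_1^{1/2} \cdots \sigma_d^{1/2}, \qquad M := D B^{-1}. $$
Then $D$ is a continuous square root of the non-vanishing function $\det B$. It is therefore a smooth function of $B$, and for any first-order derivative $\partial$,
\begin{equation}\label{jacobi}
\partial D = \tfrac12 D \tr(B^{-1}\partial B) = \tfrac12 \tr(M\, \partial B).
\end{equation}

Our deformation is
$$ F_\tau(z,\lambda) := \int E D\, b\, d\omega. $$
For $\lambda>0$ it is continuous in $\tau \geq 0$ and smooth in $\tau>0$, and $F_0$ is the right side of \eqref{agree}. We stop the deformation at $\tau_* := (4R)^{4/3}$. At this time $\kappa = \lambda+4R$, so $F_{\tau_*}$ is defined and smooth for all $\lambda>-4R$. Put
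\begin{equation}\label{G-def}
G := \chi(\lambda/R)\, F_{\tau_*} + \sum_{k=1}^N \eta_k(\lambda)\, (F_0 - F_{\tau_*}).
\end{equation}
This function is smooth in $(z,y,\lambda)$, vanishes for $|\lambda|>2R$, and equals $F_0$ for $2 \leq \lambda \leq R$. Only \eqref{integrable} remains to be checked. It depends on the following identity.

\begin{lemma}\label{identity}
For $\lambda,\tau>0$ we have $\partial_\tau F_\tau = \frac12 \int E\, c_\tau\, d\omega$, where
\begin{equation}\label{c-def}
c_\tau := \tfrac34 \tau^{-1/4}\, b \tr M - \tau^{3/4}\, b\; p\cdot Mp - i\, p\cdot \dv(bM)
\end{equation}
and $\dv(bM)$ is the vector with components $\sum_j \partial_{\omega_j}(bM_{jl})$.
\end{lemma}

\begin{proof}
By \eqref{jacobi},
$$ 2b\, \partial_\tau(ED) = E b \big( -D|p|^2 + i \tr(MH) + \tfrac34 \tau^{-1/4} \tr M \big). $$
Next, $\nabla E = iE(\lambda \Id + i\tau H)p = iE\,(B - \tau^{3/4}\Id)p$. Since $B$ is symmetric and $BM = D\,\Id$, it follows that
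$$ i \dv (E b M p) = E b \big( -D|p|^2 + i\tr(MH) + \tau^{3/4}\, p\cdot Mp \big) + iE\, p\cdot\dv(bM). $$
The difference of these two expressions is $Ec_\tau$, and the divergence integrates to zero.
\end{proof}

\section{Boundedness of $G$}\label{bound-sec}

Normalize $\|b\|_{C^{n+3}} = 1$, and write $\|g\|_* := \int_{Q_z} \|g(z,\cdot)\|_W\, dz$. We must show that $\|G\|_* \lesssim 1$. Minkowski's inequality and the modulation invariance of the $W$ norm give
\begin{equation}\label{mink}
\Big\| \int_{Q_\omega} e^{i\lambda h} c\, d\omega \Big\|_* \leq \int_{Q_\omega}\int_{Q_z} \|c(z,\omega,\cdot)\|_W\, dz\, d\omega
\end{equation}
for any smooth amplitude $c(z,\omega,\lambda)$ with compact support in $\lambda$.

The first term of \eqref{G-def} needs no cancellation. For $\tau=\tau_*$ and $|\lambda| \leq 2R$ we have $2R \leq |\sigma_l| \lesssim \tau_*$ and $\partial_\lambda \sigma_l = 1$. Hence $|\partial_\lambda^j D| \lesssim R^{-j}\tau_*^{d/2}$. By \eqref{mink}, \eqref{bump} and \eqref{volume},
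\begin{equation}\label{endpoint}
\|\chi(\lambda/R) F_{\tau_*}\|_* \lesssim \int_{Q_\omega}\int_{Q_z} \tau_*^{d/2} e^{-\tau_*|p|^2/2}\, dz\, d\omega \lesssim 1.
\end{equation}

For the other terms we claim that, for all $k \geq 1$ and $\tau>0$,
\begin{equation}\label{speed}
\|\eta_k\, \partial_\tau F_\tau\|_* \lesssim \tau^{-1/4} (2^k+\tau)^{-7/8}.
\end{equation}
Granting this,
$$ \|\eta_k (F_0-F_{\tau_*})\|_* \lesssim \int_0^\infty \tau^{-1/4}(2^k+\tau)^{-7/8}\, d\tau \lesssim 2^{-k/8}. $$
Summing in $k$ and adding \eqref{endpoint} gives \eqref{integrable}.

To prove \eqref{speed}, fix $k$ and $\tau$, restrict $\lambda$ to $[2^{k-1},2^{k+1}]$, and put
$$ \mu := 2^k+\tau, \qquad P := \mu^{1/2} p. $$
We say that a function $c(z,\omega,\lambda)$ lies in $\cS^r$ if, for all $j$ and $\alpha$,
\begin{equation}\label{class}
|(\lambda\partial_\lambda)^j \partial_\omega^\alpha c| \lesssim \mu^{|\alpha|/2} \langle P\rangle^r.
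\end{equation}
The exponents $r$ add under multiplication, and $\mu^{-1/2}\nabla$ preserves $\cS^r$. All derivatives of $P$ are $O(\mu^{1/2})$. So by the chain rule $g(P) \in \cS^r$ whenever $g$ and all its derivatives are $O(\langle\cdot\rangle^r)$.

The next lemma is a standard non-stationary phase bound. It plays the role of the dyadic kernel estimate of \cite{sss}.

\begin{lemma}\label{dyadic}
If $c \in \cS^2$ has compact support in $\omega \in Q_\omega$, then
$$ \Big\| \eta_k \int E\, c\, d\omega \Big\|_* \lesssim \mu^{-d/2}. $$
The bound uses \eqref{class} only for $j \leq 2$ and $|\alpha| \leq n+2$.
\end{lemma}

\begin{proof}
It suffices to write $\int Ec\, d\omega = \int e^{i\lambda h}\tilde c\, d\omega$ with $\tilde c \in \cS^{-n}$. Indeed, \eqref{bump} then gives $\|\eta_k \tilde c\|_W \lesssim \langle P\rangle^{-n}$, and we conclude by \eqref{mink} and \eqref{volume}.

Let $u := e^{-(\tau/\mu)|P|^2/2}\, c$, so that $Ec = e^{i\lambda h}u$. If $\tau > 2^k$, then $\frac12 \leq \tau/\mu \leq 1$. The Gaussian then lies in $\cS^{-n-2}$, and we take $\tilde c := u$.

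If $\tau \leq 2^k$, the Gaussian lies in $\cS^0$, so $u \in \cS^2$. In this case also $\mu/\lambda \in \cS^0$. The operator $\langle P\rangle^{-2}(1 - i\lambda^{-1}\mu^{1/2} P\cdot\nabla)$ fixes $e^{i\lambda h}$, and its transpose
$$ u \mapsto \langle P\rangle^{-2} u + i\, \frac{\mu}{\lambda}\, \mu^{-1/2} \dv\big( \langle P\rangle^{-2} P u \big) $$
maps $\cS^r$ to $\cS^{r-1}$. Applying the transpose $n+2$ times to $u$ produces $\tilde c$.
\end{proof}

It remains to estimate the matrix $M$ appearing in \eqref{c-def}.

\begin{lemma}\label{matrix}
For all $j$ and $\alpha$ we have
$ \|(\lambda\partial_\lambda)^j \partial_\omega^\alpha M\| \lesssim \mu^{d/2-7/8}\, \mu^{|\alpha|/4}. $
\end{lemma}

\begin{proof}
Since $\lambda \sim 2^k$ and $\lambda \geq 1$, we have $\mu^{3/4} \lesssim \kappa \leq |\sigma_l| \lesssim \mu$. The matrix $M$ is normal, with eigenvalues $\sigma_l^{-1/2} \prod_{l' \neq l} \sigma_{l'}^{1/2}$. Therefore
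$$ \|M\| \lesssim \mu^{-3/8}\mu^{(d-1)/2} = \mu^{d/2-7/8}. $$
If $\partial$ is one of $\lambda\partial_\lambda, \partial_{\omega_1},\dots,\partial_{\omega_d}$, and $\partial'$ is a non-empty product of these, then
\begin{align*}
\partial M &= \tfrac12 \tr(B^{-1}\partial B)\, M - (B^{-1}\partial B)\, M, \\
\partial (B^{-1}\partial' B) &= B^{-1}\partial\partial' B - (B^{-1}\partial B)(B^{-1}\partial' B).
\end{align*}
By induction, $(\lambda\partial_\lambda)^j\partial_\omega^\alpha M$ is a finite sum of terms, each consisting of $M$ multiplied by factors $B^{-1}\partial' B$, some of them under traces. At most $|\alpha|$ factors in a term involve an $\omega$ derivative, and each of these has norm $O(\tau/\kappa) = O(\mu^{1/4})$. The other factors equal $\lambda B^{-1}$, which has norm at most $\lambda/\kappa \leq 1$.
\end{proof}

In terms of $P$, formula \eqref{c-def} reads
$$ \tau^{1/4} c_\tau = \tfrac34\, b \tr M - \frac{\tau}{\mu}\, b\; P\cdot MP - i \Big(\frac{\tau}{\mu}\Big)^{1/4} P\cdot \mu^{-1/4}\dv(bM). $$
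By Lemma \ref{matrix}, the entries of $bM$ and of $\mu^{-1/4}\dv(bM)$ lie in $\mu^{d/2-7/8}\cS^0$. Since $\tau \leq \mu$ and $P \in \cS^1$, we obtain
$$ c_\tau \in \tau^{-1/4}\mu^{d/2-7/8}\, \cS^2, $$
where the bounds \eqref{class} with $|\alpha| \leq n+2$ involve at most $n+3$ derivatives of $b$. Lemmas \ref{identity} and \ref{dyadic} now give
$$ \|\eta_k\, \partial_\tau F_\tau\|_* \lesssim \tau^{-1/4}\mu^{d/2-7/8}\mu^{-d/2}, $$
which is \eqref{speed}. This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\section{Remarks}

The exponent $3/4$ is only a convenient choice. With $\kappa = \lambda+\tau^\theta$, the same computation bounds the contributions of the first two terms of \eqref{c-def} by $\tau^{\theta-1}\mu^{-(1+\theta)/2}$, and that of the third by $\mu^{-3\theta/2}$. Any $\theta \in (2/3,1)$ therefore works.

Although we never take the limit $\tau\to\infty$, it explains the relation with \cite{tao}. Where $H$ is invertible, $\tau^{-d/2}D$ tends to $e^{i\pi \operatorname{sgn}(H)/4}|\det H|^{1/2}$, while the Gaussian concentrates on the set $p=0$. These are the analogues of the Maslov factor, the damping factor and the singular support of the averaging operator constructed there. For finite $\tau$ the weight $D$ is smooth across $\det H=0$, which is why no cutoff in the curvature is needed.

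Finally, the separation of variables in Section \ref{factor-sec} uses the smoothness of the amplitude in $(x,\omega)$ uniformly in the frequency. The argument therefore does not settle the questions about rougher symbol classes raised at the end of \cite{tao}.

\end{document}
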